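\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\mc}{\ensuremath{\mathsf{MC}}}
\newcommand{\cluster}{\ensuremath{\mathsf{Cluster}}}
\newcommand{\twoalg}{\ensuremath{\mathsf{TwoRoute}}}
\newcommand{\splitalg}{\ensuremath{\mathsf{Split}}}

\title{Plain Region Growing Suffices for $k$-Route Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-route multicut} ($k$-\mc) problem, one must delete edges of least total cost so
that none of $r$ given source-sink pairs remains $k$-edge-connected. Guruganesh, Sanit\`a and Swamy
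rounded the natural LP-relaxation within a factor of $O(\ln r\ln\ln r)$ for $k=2$, and for general
$k$ with unit costs and a fixed violation of the connectivity bound. Their proof rests on a
two-sided, Seymour-type region-growing lemma. We give a short proof that needs only augmenting paths
and the textbook region-growing lemma for multicut. It also removes the $\ln\ln r$ factor.
\begin{itemize}
\item For $k=2$, two passes of region growing, with no recursion, give an $O(\log r)$-approximation.
\item For general $k$, unit costs and any $\gamma>1$, we make every pair less than
$\gamma(k-1)$-edge-connected at $O\bigl((\frac{\gamma}{\gamma-1})^2\log r\bigr)$ times the LP value.
\end{itemize}
In both bounds, the dependence on $r$ matches the integrality gap of the LP.
\end{abstract}

\section{Introduction}
Multicut is a basic graph-partitioning problem. Its input is an undirected graph $G=(V,E)$ with
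costs $c_e\geq 0$ and pairs $(s_1,t_1),\ldots,(s_r,t_r)$ of distinct nodes, and it asks for a cheapest
edge set that separates every pair. Garg, Vazirani and Yannakakis~\cite{GVY96} gave an
$O(\log r)$-approximation by \emph{region growing}: regard an LP solution as a metric, and repeatedly
remove a ball whose boundary is cheap relative to its contribution to the LP.

The \emph{$k$-route multicut} ($k$-\mc) problem asks only that fewer than $k$ edge-disjoint paths
survive between $s_i$ and $t_i$, for each $i$. Its LP-relaxation assigns each pair a metric of its
own. A ball grown for one pair may therefore contain other pairs, and recursing inside the balls
loses a second logarithm~\cite{BC10}. The main theorem of Guruganesh, Sanit\`a and
Swamy~\cite[Theorems 3.6 and 3.8]{GSS15} limits this loss to $\ln\ln r$. With $\OPT$ denoting the LP
value, it states that one can efficiently find:
\begin{itemize}
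\item[(a)] for $k=2$, a feasible solution of cost $O(\ln r\ln\ln r)\cdot\OPT$;
\item[(b)] for unit costs and any $\gamma>1$, a set of
$O\bigl(\frac{\gamma}{(\sqrt\gamma-1)^2}\ln r\ln\ln r\bigr)\cdot\OPT$ edges whose removal leaves every
pair less than $\gamma(k-1)$-edge-connected.
\end{itemize}
We know of no later improvement or simplification of either part.

\paragraph{Our results.}
We prove (a) and (b) with $\ln(r+1)$ in place of $\ln r\ln\ln r$ (Theorems~\ref{twothm}
and~\ref{kthm}). The algorithms are deterministic, the bounds are relative to the same LP, and the
proofs are self-contained. The factor $\ln(r+1)$ is best possible for this LP up to a constant
(Remark~\ref{gap}). The multiway-cut, node-connectivity and hardness results of~\cite{GSS15} are
separate, and we do not treat them.

\paragraph{Our techniques.}
The proof in~\cite{GSS15} works in a subdivided graph. It extends the lemma of Seymour~\cite{Seymour95}
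and Even et al.~\cite{ENRS00} to a ball and its complement at once, finds a radius that meets both
bounds and a third constraint, and telescopes the resulting logarithms of volume ratios along the
recursion. We use none of this. We first cluster the graph in a \emph{single} metric. Inside a
cluster, it turns out that some pair has an end that can be cut off by ordinary region growing.

For $k=2$, each cluster is covered by a shallow shortest-path tree. Take the pair whose least common
ancestor is deepest. A region grown from one of its ends stays strictly below that ancestor, so
nothing inside the region needs further attention.

For unit costs, the metric of any one pair can be merged into the common metric at a price of
$O(\gamma k)$. In suitable units, a graph of LP-mass $n$ can afford $n$ such merges. We make a merge
whenever it pulls apart node pairs of total weight at least $n$, out of $n^2$ in all. After this, every
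source-sink pair in a cluster has an end of mass below $\sqrt n$. We cut off these ends and recurse on
them, and the losses add up to $\log n+\frac12\log n+\cdots=O(\log n)$.

\paragraph{Related work.}
Multiroute flows are due to Kishimoto~\cite{Kishimoto96}. For $2$-\mc, Chekuri and Khanna~\cite{CK08}
gave the first polylogarithmic approximation, and Barman and Chawla~\cite{BC10} obtained
$O(\log^2 r)$. Chuzhoy et al.~\cite{CMVZ12} used sparsest cuts to get $O(\log^{1.5}r)$, both for $k=2$
and for unit costs with fixed $\gamma$; their dependence on $\gamma$ near $1$ is better than that
of~\cite{GSS15} and ours. The $\log\log$ loss of Seymour's method was recently removed for layout
problems by Anand~\cite{Anand26} and for low-stretch spanning trees by
Hajiaghayi~\cite{Hajiaghayi26}. We do not use their methods.

Several of our ingredients are borrowed. Lemma~\ref{reggrow} is the argument
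of~\cite{LR99,GVY96}. Sparing a few boundary edges, and recursing on the smaller side of a pair, come
from~\cite{BC10}; our feasibility argument for $k=2$ follows~\cite{BC10,GSS15}. Lemma~\ref{ramp} is one
iteration of the successive-shortest-path method~\cite{Suurballe74,AMO93}, and the regions it defines
resemble the cones of Elkin et al.~\cite{EEST08}. The deepest-ancestor rule comes from multicut on
trees~\cite{GVY97}. Counting separated node pairs is a familiar measure of progress, used for example
for directed multicut~\cite{AAC07}.

\section{\boldmath A plain region-growing algorithm for $k$-route multicut}
Let $k\geq 2$. We allow parallel edges. Write $E(S)$ for the edges with both ends in $S$, $\delta(v)$
for the edges at $v$, and $x(H)$ for the sum of $x_e$ over the edges of a set, path, or family of
edge-disjoint paths $H$. The relaxation used in~\cite{BC10,GSS15} is
\begin{equation}
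\min\ \sum_e c_ex_e\quad\text{s.t.}\quad x(P)+y^i(P)\geq 1\ \ \forall i,\ \forall\,\text{$s_i$-$t_i$ paths }P;
\quad y^i(E)\leq k-1\ \ \forall i;\quad x,y\geq 0. \tag{P}\label{lp}
\end{equation}
It can be solved in polynomial time, since separation is a shortest-path problem. Fix an optimal
solution $(x,\{y^i\})$, of value $\OPT$. Adding up path constraints shows that
\begin{equation}
x(Q)\geq |Q|-(k-1)\qquad\text{for every family $Q$ of edge-disjoint $s_i$-$t_i$ paths.}\label{long}
\end{equation}
Let $K$ be the connectivity that we must destroy: $K=2$ in case (a), and $K=\lceil\gamma(k-1)\rceil$
in case (b). Pair $i$ is \emph{live in $S$} if the graph $(S,E(S))$ contains $K$ edge-disjoint
$s_i$-$t_i$ paths. A set in which no pair is live is \emph{clean}.

\subsection{Region-growing lemmas}
Fix $U\sse V$, lengths $\ell\geq 0$ on $E(U)$, and a width $w>0$. To \emph{carve} $U$, start with
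$S=U$ and perform a sequence of \emph{steps}. A step is given an interval $[b,b+w)$, a set of
\emph{exempt} edges, and a function $f$ with $|f(u)-f(v)|\leq\ell_{uv}$ for all non-exempt
$uv\in E(S)$. It chooses $\rho\in[b,b+w)$ and removes $A_\rho=\{v\in S:f(v)\leq\rho\}$ from $S$. We say
that the step \emph{cuts} the edges between $A_\rho$ and $S\sm A_\rho$. Its \emph{charge} is the cost
of the non-exempt edges that it cuts.

\begin{lemma}[Region growing~\cite{GVY96}]\label{reggrow}
Let $W=\sum_{e\in E(U)}c_e\ell_e$. Given $N\geq 1$, one can choose the radii efficiently so that any
sequence of at most $N$ steps has total charge at most $\frac2w\ln(N+1)\cdot W$.
\end{lemma}

\begin{proof}
If $W=0$, every charge is zero. Otherwise let $\beta=W/N$ and consider one step. Let $g(\rho)$ be its
charge at radius $\rho$, and let $\vol(\rho)$ be the sum of $c_e\ell_e$ over the edges of $E(S)$ with
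an end in $A_\rho$. A non-exempt edge $e$ is cut for a set of radii of measure at most $\ell_e$. So
$F(\rho):=\beta+\int_b^\rho g$ satisfies $F(\rho)\leq\beta+\vol(\rho)\leq\beta+W$, and
\[
\int_b^{b+w}\frac{g(\rho)}{\beta+\vol(\rho)}\,d\rho\ \leq\ \int_b^{b+w}\frac{F'(\rho)}{F(\rho)}\,d\rho\ \leq\ \ln(N+1).
\]
Choose $\rho$ to minimize the first integrand; there are at most $|S|+1$ sets $A_\rho$ to try. The
charge is then at most $\frac1w\ln(N+1)(\beta+\vol(\rho))$. Each edge contributes to $\vol(\rho)$ in at
most one step, so the terms $\beta+\vol(\rho)$ sum to at most $N\beta+W=2W$.
\end{proof}

Let $d_\ell$ denote distance in $(U,E(U))$ under $\ell$. For $\Delta\leq\frac12$, the procedure
$\cluster(U,\ell,\Delta)$ carves $U$ as follows. While some pair $i$ is live in $S$, it performs a step
with $f=\min\{1,d_\ell(s_i,\cdot)\}$, the interval $[\Delta/2,\Delta)$, and no exempt edges. We call the
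removed sets \emph{clusters}. Each lies within distance less than $\Delta$ of its \emph{center} $s_i$,
and the leftover set is clean. There are at most $r$ clusters, since each step removes its center. By
Lemma~\ref{reggrow}, given any bound $N$ on the number of clusters, the cut edges cost
$O(\Delta^{-1}\ln(N+1))\cdot W$.

Inside a cluster we carve with a different kind of function. Let $Q$ be a possibly empty family of
edge-disjoint $s$-$t$ paths. An \emph{$\ell$-ramp along $Q$} is a function $f:V\to[0,1]$ with $f(s)=0$
and $f(t)=1$ that is nondecreasing along each path of $Q$ and satisfies $|f(u)-f(v)|\leq\ell_{uv}$ on
all other edges. Note that $1-f$ is a ramp with $s$ and $t$ interchanged. For $0\leq\rho<1$, exactly
one edge of each path of $Q$ leaves $\{v:f(v)\leq\rho\}$. Hence a step that uses $f$, and exempts the
edges of $Q$, cuts at most $|Q|$ exempt edges.

\begin{lemma}\label{ramp}
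Given $Q$ and $h>0$, one can efficiently find either an $(x/h)$-ramp along $Q$, or $|Q|+1$
edge-disjoint $s$-$t$ paths of total $x$-length less than $x(Q)+h$.
\end{lemma}

\begin{proof}
Replace each edge of $Q$ by an arc of length $0$ that points back towards $s$ along its path. Replace
every other edge $e$ by two opposite arcs of length $x_e$. Let $D(v)$ be the distance from $s$ to $v$ in
this digraph. If $D(t)\geq h$, then $\min\{1,D/h\}$ is the required ramp. Otherwise, augment the flow
$Q$ along a shortest $s$-$t$ path and discard any cycles. This gives $|Q|+1$ edge-disjoint paths of
total length at most $x(Q)+D(t)$.
\end{proof}

\subsection{The rounding algorithms and their analyses}

\paragraph{\boldmath The case $k=2$.}
The algorithm clusters $G$ under $x$ and then carves each cluster once.

\medskip
{\small\hrule\vspace{5pt}
\noindent{\bf Algorithm} \twoalg

\noindent{\bf Output:} A set $Z\sse E$ such that no pair is $2$-edge-connected in $(V,E\sm Z)$.
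\begin{itemize}
\item[A1.] Run $\cluster(V,x,\frac18)$, and let $Z$ be the set of edges that it cuts.
\item[A2.] For each cluster $C$, let $T$ be an $x$-shortest-path tree in $G$, rooted at the center of
$C$, on the nodes at distance less than $\frac18$ from that center. Carve $C$ with lengths $4x/3$, by
repeating the following until $S$ is clean.
\begin{itemize}
\item[A2.1] Among the pairs live in $S$, pick a pair $i$ whose least common ancestor $a$ in $T$ has the
most edges above it. Let $P$ be the $s_i$-$t_i$ path in $T$.
\item[A2.2] Find a $(4x/3)$-ramp $f$ along $P$. If $f(a)<\frac12$, swap the names $s_i,t_i$ and replace
$f$ by $1-f$.
\item[A2.3] Perform a step with $f$ and the interval $[0,\frac16)$, exempting the edges of $P$. Add the
non-exempt cut edges to $Z$.
\end{itemize}
\end{itemize}
\hrule}
\medskip

\begin{lemma}\label{deep}
The ramp in A2.2 can be found, and the set removed in A2.3 is clean.
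\end{lemma}

\begin{proof}
Every path in $T$ has $x$-length less than $\frac14$. By \eqref{long}, two edge-disjoint $s_i$-$t_i$
paths have total length at least $1$. So Lemma~\ref{ramp}, with $Q=\{P\}$ and $h=\frac34$, returns a
ramp.

Since $f(a)\geq\frac12$, we have $s_i\neq a$. Let $T'$ be the subtree that contains $s_i$ and is rooted
at a child of $a$. Take a node $v$ of $T$ outside $T'$, and walk in $T$ from $v$ until first meeting
$P$, at a node $p$. Then $p$ lies between $a$ and $t_i$ on $P$, so $f(p)\geq\frac12$. The walk uses no
edge of $P$, so $f(v)\geq\frac12-\frac43\cdot\frac14=\frac16$. The removed set therefore lies in $T'$. A
pair live in it would be live in $S$ and have its least common ancestor in $T'$, contrary to the choice
in A2.1.
\end{proof}

\begin{theorem}\label{twothm}
For $k=2$, algorithm \twoalg{} returns a feasible solution of cost $O(\ln(r+1))\cdot\OPT$.
\end{theorem}

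\begin{proof}
Each step removes a terminal of a live pair, so each carving has at most $r$ steps. As the clusters are
disjoint, Lemma~\ref{reggrow} bounds the cost of each of A1 and A2 by $O(\ln(r+1))\cdot\OPT$.

By Lemma~\ref{deep}, the steps partition $V$ into clean sets. Suppose that some pair has two
edge-disjoint paths in $(V,E\sm Z)$. They form a closed trail, which cannot lie inside a clean set.
Consider the first step that separates two nodes of the trail. At that time the whole trail lies in
$S$, so the step cuts at least two of its edges. But every step puts all except at most one of the edges
that it cuts into $Z$, a contradiction.
\end{proof}

\paragraph{\boldmath General $k$ and unit costs.}
We partition $V$ into clean sets and delete all edges between different parts. Define $h$ by
$K-(k-1)=2hK$, so that $\frac{\gamma-1}{2\gamma}\leq h<\frac12$.

For each pair $i$, start with $Q=\emptyset$ and apply Lemma~\ref{ramp} repeatedly until it returns an
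$(x/h)$-ramp $f_i$ along a family $Q_i$. Then $x(Q_i)\leq h|Q_i|$, so \eqref{long} gives
\[
|Q_i|\leq\frac{k-1}{1-h}=\frac{1-2h}{1-h}\,K\leq(1-h)K.
\]
Give each node the \emph{mass} $\mu(v)=\frac{6}{h^2K}\,x(\delta(v))$. This scaling makes both ends of a
live pair weigh at least~$1$.

\begin{claim}\label{mass}
If pair $i$ is live in $S$, then $\{v\in S:f_i(v)\leq\frac16\}$ and $\{v\in S:f_i(v)\geq\frac56\}$ each
have mass at least $1$. Moreover, $\mu(S)\geq 24/h$.
\end{claim}

\begin{proof}
Let $B$ be the first set; the second is symmetric. For each $\rho\in[0,\frac16)$, at least $K$ edges of
$E(S)$ leave $\{v:f_i(v)\leq\rho\}$, and at least $hK$ of them are not in $Q_i$. Such an edge $e$ has an
end in $B$, and is counted for a set of radii of measure at most $x_e/h$. Integrating over $\rho$ gives
$\sum_{v\in B}x(\delta(v))/h\geq hK/6$, that is, $\mu(B)\geq 1$. Finally, \eqref{long} gives
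$x(E(S))\geq 2hK$, and so $\mu(S)\geq 24/h$.
\end{proof}

{\small\hrule\vspace{5pt}
\noindent{\bf Algorithm} $\splitalg(U)$

\noindent{\bf Input:} A set $U\sse V$ that is not clean. Let $n=\mu(U)$,
$L_i=\{v\in U:f_i(v)\leq\frac13\}$, and $R_i=\{v\in U:f_i(v)\geq\frac23\}$.

\noindent{\bf Output:} A partition of $U$ into clean sets.
\begin{itemize}
\item[B1.] Set $\ell=x/h$ on $E(U)$. Give each $(u,v)\in U\times U$ the weight $\mu(u)\mu(v)$, and call
it \emph{close} if $d_\ell(u,v)<\frac13$. While there is an $i$ for which the close members of
$L_i\times R_i$ weigh at least $n$ in total, add $|f_i(u)-f_i(v)|$ to $\ell_{uv}$ for every edge
$uv\in E(U)$ of $Q_i$.
\item[B2.] Run $\cluster(U,\ell,\frac16)$.
\item[B3.] Carve each cluster $C$ with lengths $\ell$, as follows. While some pair $i$ is live in $S$,
perform a step with the interval $[\frac16,\frac13)$, exempting the edges of $Q_i$. Use the function
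$f_i$ if $\mu(C\cap L_i)\leq\mu(C\cap R_i)$, and $1-f_i$ otherwise.
\item[B4.] Call \splitalg{} on each set removed in B3 that is not clean.
\end{itemize}
\hrule}
\medskip

\begin{lemma}\label{split}
$\splitalg(U)$ partitions $U$ into clean sets, and cuts $O(Kn\ln n)$ edges in all.
\end{lemma}

\begin{proof}
By Claim~\ref{mass}, $n\geq 24/h>48$. We take the stages in turn.

\emph{Stage B1.} After an iteration for $i$, we have $|f_i(u)-f_i(v)|\leq\ell_{uv}$ on all of $E(U)$, so
no member of $L_i\times R_i$ is close from then on. The total weight of $U\times U$ is $n^2$, so there
are at most $\min\{n,r\}$ iterations. Each adds at most $|Q_i|\leq K$ to $\ell(E(U))$, because $f_i$ rises
monotonically from $0$ to $1$ along each path of $Q_i$. Initially $\ell(E(U))\leq hKn/12$, so finally
$\ell(E(U))\leq 2Kn$.

\emph{Stage B2.} Suppose that a cluster $A$ with center $s_i$ is removed from $S$, and take $K$
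edge-disjoint $s_i$-$t_i$ paths in $(S,E(S))$. If such a path $P$ leaves $A$, its edges with an end in
$A$ have $\ell$-length at least $\frac1{12}$. If it does not, they have $\ell$-length at least
$x(P)\geq 1-y^i(P)$. In both cases the length is at least $(1-y^i(P))/12$. Summing over the paths, the
step removes $\ell$-length at least $(K-(k-1))/12=hK/6$ from $E(S)$. So there are at most $12n/h\leq n^2$
clusters, and B2 cuts $O(Kn\ln n)$ edges.

\emph{Stage B3.} Any two nodes of a cluster $C$ are close. Since the loop in B1 has stopped,
$\mu(C\cap L_i)\,\mu(C\cap R_i)<n$ for every $i$. A removed set lies in the lighter of $C\cap L_i$ and
$C\cap R_i$, so its mass is less than $\sqrt n$. By Claim~\ref{mass}, its mass is at least $1$. There are
thus at most $n$ steps over all clusters. They cut at most $Kn$ exempt edges and, by
Lemma~\ref{reggrow}, $O(Kn\ln n)$ other edges.

\emph{Stage B4.} The sets left over in B2 and B3 are clean, and the recursive calls are on disjoint
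proper subsets of $U$. So the algorithm returns a partition into clean sets in polynomial time. We have
shown that B2 and B3 together cut at most $\kappa Kn\ln n$ edges, for an absolute constant $\kappa$. The
recursive calls have masses $n_j<\sqrt n$ with $\sum_jn_j\leq n$. By induction on $|U|$, the total number
of cut edges is at most
\[
\kappa Kn\ln n+\sum_j2\kappa Kn_j\ln n_j\ \leq\ 2\kappa Kn\ln n.\qedhere
\]
\end{proof}

\begin{theorem}\label{kthm}
For unit costs and any $\gamma>1$, one can efficiently find a set $Z$ of
$O\bigl((\frac{\gamma}{\gamma-1})^2\ln(r+1)\bigr)\cdot\OPT$ edges such that every pair is less than
$\gamma(k-1)$-edge-connected in $(V,E\sm Z)$.

In particular, $\gamma=\frac{k}{k-1}$ gives a feasible solution of cost $O(k^2\ln(r+1))\cdot\OPT$.
\end{theorem}

\begin{proof}
We may assume that $V$ is not clean. Let $n=\mu(V)$, so that $Kn=12\,\OPT/h^2$. If $n\leq r$, then
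$\splitalg(V)$ cuts $O(h^{-2}\ln r)\cdot\OPT$ edges by Lemma~\ref{split}.

If $n>r$, we can afford to merge all the metrics. The lengths $\ell=x+\sum_iy^i$ satisfy
$\ell(E)\leq\OPT+Kr\leq 13\,\OPT/h^2$, and $d_\ell(s_i,t_i)\geq 1$ for all $i$. So no cluster of
$\cluster(V,\ell,\frac12)$ contains both ends of a pair, and this procedure cuts
$O(h^{-2}\ln(r+1))\cdot\OPT$ edges.

In both cases the cut edges $Z$ split $V$ into clean sets, so every pair has at most $K-1<\gamma(k-1)$
edge-disjoint paths in $(V,E\sm Z)$. It remains to recall that $1/h\leq\frac{2\gamma}{\gamma-1}$.
\end{proof}

Theorem~\ref{twothm} implies (a). Theorem~\ref{kthm} implies (b) for every $\gamma>1$, because
\[
\Bigl(\frac{\gamma}{\gamma-1}\Bigr)^2=\frac{\gamma}{(\sqrt\gamma-1)^2}\cdot\frac{\gamma}{(\sqrt\gamma+1)^2}
\leq\frac{\gamma}{(\sqrt\gamma-1)^2}.
\]

\begin{remark}[Tightness]\label{gap}
For infinitely many $r$, there is a unit-cost multicut instance with $r$ pairs whose minimum multicut $M$
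is $\Omega(\log r)$ times its minimum fractional multicut $M^*$~\cite{GVY96}. Replace each edge by $2K$
parallel copies; a similar blow-up appears in~\cite{CMVZ12}. Taking $y=0$ shows that $\OPT\leq 2KM^*$. If
deleting $Z$ leaves no pair $K$-edge-connected, then the original edges that lose more than $K$ copies
form a multicut, so $|Z|\geq KM$. Hence the dependence on $r$ in Theorems~\ref{twothm} and~\ref{kthm}
cannot be improved relative to \eqref{lp}.
\end{remark}

\end{document}
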